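\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Boundaries of curve and arc graphs of infinite type surfaces: laminations and ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Klarreich's description of the boundary of the curve graph to surfaces of infinite type. We define ending laminations by a condition on the returns of leaves to small disks. They form the Gromov boundary of the nonseparating curve graph and of the grand arc graph whenever the surface has countably many ends, and of the loop graph in all cases. For the nonseparating curve graph the hypothesis is sharp. If there are uncountably many ends, then the two ends of a quasi-geodesic can converge to the same lamination, and the boundary is not equivariantly homeomorphic to any space of geodesic laminations.
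\end{abstract}

\section{Introduction}

In this paper we use \textit{fine} graphs of curves and arcs to extend Klarreich's theorem \cite{Kl} to surfaces of infinite type. Let $S$ be a connected orientable surface without boundary, with a complete hyperbolic metric of the first kind. We consider three Gromov hyperbolic graphs $\G$. In each of them, vertices are isotopy classes and edges record disjointness.
\begin{itemize}
\item[(N)] $S$ has finite positive genus and $\G=\NS(S)$ is the \textit{nonseparating curve graph} \cite{R1}. In genus one, curves which cross once are also joined.
\item[(A)] $E_1,\ldots,E_r$ are disjoint nonempty closed sets of ends, with $3\leq r<\infty$. The vertices are the properly embedded lines whose two ends lie in different $E_i$. When the $E_i$ form the grand splitting of the maximal ends, this is the \textit{grand arc graph} \cite{BV}.
\item[(L)] $S$ has infinite type and an isolated puncture $p$, and $\G$ is the \textit{loop graph} of essential simple loops based at $p$ \cite{Ba,AFP}.
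\end{itemize}
We write $\MCG(S)$ for the group of mapping classes preserving the vertex set of $\G$. A \textit{disk} is a closed embedded round disk, and a \textit{leaf segment} of a lamination is a compact embedded arc in a leaf.

\begin{defn}\label{ending}
A nonempty geodesic lamination $L$ is an \textit{ending lamination} for $\G$ if, for every disk $D$ centered at a point of $L$, there is a leaf segment $\lambda$ such that $D\cup\lambda$ meets every representative of every vertex of $\G$. We denote by $\EL(\G)$ the space of ending laminations with the coarse Chabauty topology.
\end{defn}

Thus the returns of leaves to any disk, however small, must fill a witness for $\G$. In case (N) this says that they carry the whole genus of $S$. We do not assume that $L$ is compact, minimal, or measured. Our two main theorems are the following.

\begin{thm}\label{main}
Suppose that we are in case (L), or that we are in case (N) or (A) and $S$ has countably many ends. Then the Gromov boundary $\partial\G$ is $\MCG(S)$-equivariantly homeomorphic to $\EL(\G)$.
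\end{thm}

\begin{thm}\label{negative}
Let $S$ have finite positive genus and uncountably many ends.
\begin{enumerate}[(1)]
\item There is a quasi-geodesic $(c_n)_{n\in\Z}$ in $\NS(S)$ whose geodesic representatives converge in the Chabauty topology to the same lamination as $n\to+\infty$ and as $n\to-\infty$.
\item The boundary $\partial\NS(S)$ is not equivariantly homeomorphic to any invariant set of geodesic laminations on $S$, with either the Chabauty or the coarse Chabauty topology.
\end{enumerate}
\end{thm}

Together they settle the problem raised by Rasmussen in \cite[Section 1.1]{R2}.

\begin{cor}
Let $S$ have finite positive genus. Then $\partial\NS(S)$ is equivariantly homeomorphic to a space of geodesic laminations with the coarse Chabauty topology if and only if $S$ has countably many ends.
\end{cor}

The countability of the ends is used only for surjectivity. In general we prove:

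\begin{thm}\label{embedding}
In cases (N) and (A), with any space of ends, there is an equivariant topological embedding $F:\EL(\G)\to\partial\G$. A sequence of vertices converges to $F(L)$ if and only if its geodesic representatives converge to $L$ in the coarse Chabauty topology.
\end{thm}

The main tool is Theorem \ref{tool}. It concerns the set $Q(K)$ of actual curves or lines which miss a closed set $K\subset S$. These sets are uniformly quasiconvex. Moreover, if a vertex is cut into boundedly many intervals $\alpha_i$, then it lies close to any point which is close to all of the $Q(\alpha_i)$. This lets us attach a lamination to every boundary point, and analyze it by the Baire category theorem.

\subsection{Big mapping class groups and earlier work}

The curve graph of an infinite type surface has finite diameter, and the graphs above are among its principal replacements in the study of big mapping class groups. In finite type, $\partial\NS(S)$ was described by Hamenst\"adt \cite{Ha}. Rasmussen \cite{R2} gave a second proof, building on Pho-on \cite{Ph}, and asked for a description by laminations in infinite type. For the grand arc graph, Abbott, Bar-Natan and Vadnere \cite{ABV} recently embedded the space of minimal laminations filling witnesses as a dense subset of the boundary. They left the description of the whole boundary open, and noted that minimality might have to be replaced by another condition. Both \cite{R2} and \cite{ABV} name the lack of a structure theorem for laminations as the obstacle. To our knowledge, the whole boundary was not known for any infinite type surface in case (N) or (A). We do not decide whether countability is necessary in case (A).

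The boundary of the loop graph was described by Bavard and Walker \cite{BW} in terms of cliques of rays. Chen and Rasmussen \cite{CR} posed the problem of describing it by laminations, and showed that a ray may cross every loop without defining a boundary point. We deduce case (L) of Theorem \ref{main} from the theorem of Bavard and Walker. The other two cases are independent of it.

Several of our techniques come from elsewhere. Fine curve graphs are due to Bowden, Hensel and Webb \cite{BHW1}, who also used the sets of curves missing leaf segments to construct boundary points \cite{BHW2}. Our surgeries are variations on unicorns and bicorns \cite{HPW,PS,R1,BV}. Lemma \ref{width} is a version of the crossing number estimate of \cite{BHMMW}. Lemma \ref{nesting} is a fine analogue of the argument of Kobayashi and Luo, and of the nesting lemma of \cite{MM}.

\subsection{Organization}

Section \ref{background} contains background. In Sections \ref{toolsec} and \ref{supportsec} we develop our tools. We prove Theorem \ref{embedding} in Section \ref{mapsec}, Theorem \ref{main} in Sections \ref{surjsec} and \ref{loopsec}, and Theorem \ref{negative} in Section \ref{negsec}. Until Section \ref{loopsec} we work in case (N) or (A).

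\section{Background}\label{background}

\subsection{Hyperbolic metric spaces}

Let $X$ be a $\delta$-hyperbolic graph. We write $(x\cdot y)_o$ for the Gromov product and $\overline Q$ for the closure of $Q$ in $X\cup\partial X$. Every point of $\partial X$ is the limit of a quasi-geodesic sequence of vertices \cite{KB}. We use the following standard consequences of thin triangles.

\begin{lem}\label{hyp}
Fix $q$, and let $Q,Q'$ denote $q$-quasiconvex subsets of $X$. There is $C=C(\delta,q)$ such that the following hold.
\begin{enumerate}[(1)]
\item If $x,y\in\overline Q$ then $(x\cdot y)_o\geq d(o,Q)-C$.
\item If $\overline Q\cap\overline{Q'}\neq\emptyset$ then $d(Q,Q')\leq C$.
\item Let $c_0,c_1,\ldots$ be a quasi-geodesic converging to $\xi$. There is $R\geq1$ such that, for every $P\subset X$ with $\xi\notin\overline P$, there is $k$ with the following property. Suppose that $Q$ meets $P$. If $d(c_n,Q)\leq1$ then $d(c_j,Q)\leq R$ for $k\leq j\leq n$. If $\xi\in\overline Q$ then $d(c_j,Q)\leq R$ for all $j\geq k$.
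\end{enumerate}
\end{lem}

For (3), note that $(w\cdot\xi)_{c_0}$ is bounded for $w\in P$. So for large $j$ the point $c_j$ is far from every $[c_0,w]$, and hence close to $[w,c_n]$ for all $n\geq j$.

\begin{thm}[{Bowditch \cite[Proposition 3.1]{Bo}}]\label{bowditch}
Let $X$ be a connected graph. Suppose that each pair of vertices $a,b$ is assigned a connected subgraph $\mathcal L(a,b)$ containing them. Suppose that $\mathcal L(a,b)$ has diameter at most $h$ when $d(a,b)\leq1$, and always lies in the $h$-neighborhood of $\mathcal L(a,c)\cup\mathcal L(c,b)$. Then $X$ is hyperbolic and $\mathcal L(a,b)$ is Hausdorff close to any geodesic $[a,b]$, with constants depending only on $h$.
\end{thm}

\subsection{Surfaces, curves, and arcs}

Since the metric is of the first kind, $S$ is exhausted by finite area subsurfaces with geodesic boundary \cite{AR}. Vertices of $\G$ have unique geodesic representatives, and these realize disjointness (for lines, see \cite{BV,ABV}). We write $E(S)$ for the space of ends. In case (N), $\overline S=S\cup E(S)$ is a closed surface, and any finite graph in $\overline S$ can be moved into $S$ by a small isotopy. A simple closed curve is nonseparating exactly when it is nonzero in $H_1(\overline S)$, with coefficients in either $\Z$ or $\Z/2$.

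\begin{defn}
The vertices of the \textit{fine graph} $\X$ are the piecewise smooth representatives of vertices of $\G$. Two are adjacent if they are disjoint or, in case (N), if they meet in a single transverse crossing. For a closed set $K\subset S$, let $Q(K)$ be the set of vertices of $\X$ disjoint from $K$.
\end{defn}

Through Section \ref{surjsec}, a \textit{vertex} is a vertex of $\X$ and $d$ is the distance in $\X$. Let $\X_0$ be the subgraph spanned by geodesic vertices. Straightening is a $1$-Lipschitz retraction $\X\to\X_0$, so $\X_0$ is isometrically embedded. The graph $\X_0$ is $\G$, possibly with extra edges between vertices at distance two. We identify $\partial\G$ with $\partial\X_0$.

A \textit{pushoff} of a vertex is a disjoint parallel copy. It may be taken as close as we like, and in general position with respect to finitely many other vertices. In case (A), a vertex $c$ joins two distinct ends. Hence $S\setminus c$ is connected and contains a proper ray from any of its points to any end of $S$.

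\begin{lem}\label{point}
For every vertex $c$ and every $z\in S\cup E(S)$, some vertex misses both $c$ and a neighborhood of $z$.
\end{lem}

\begin{proof}
A pushoff works unless $z$ is an end of the line $c$. In that case, use a line in $S\setminus c$ joining two of the sets $E_i$ which do not contain $z$.
\end{proof}

\begin{lem}\label{homology}
Let $K$ be a finite union of disks and geodesic segments. Then $Q(K)=\emptyset$ if and only if every vertex has odd intersection number with some loop in $K$. If $K$ lies in an annulus or in a finite disjoint union of closed topological disks, then $Q(K)\neq\emptyset$.
\end{lem}

\begin{proof}
A vertex with odd intersection number with a loop in $K$ meets $K$. Suppose that $c$ has even intersection number with every loop in $K$. Let $W$ be a regular neighborhood of $K$ with boundary transverse to $c$. By duality, $c\cap W$ together with part of $\partial W$ bounds a subsurface $W'\subset W$. The mod $2$ sum $c+\partial W'$ is a $1$-manifold missing $K$. In case (N) it has a nonseparating component, and in case (A) its noncompact component has the same ends as $c$. So $Q(K)\neq\emptyset$.

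Any vertex can be isotoped off a disjoint union of disks. The complement of an annulus has at most two components. One of them contains a nonseparating curve in case (N), and ends from two different $E_i$ in case (A).
\end{proof}

\subsection{Laminations}

A geodesic lamination is a closed union of disjoint simple complete geodesics. It is nowhere dense \cite{Sa}, so the set determines the leaves. The \textit{Chabauty topology} is that of Hausdorff convergence on compact sets. In this topology the space of laminations, including the empty one, is compact and metrizable \cite{CEG}.

The \textit{coarse Chabauty topology} is generated by the sets $\{L:L\cap U\neq\emptyset\}$ with $U\subset S$ open, and is second countable. A sequence $L_n$ converges coarsely to $L$ if and only if every Chabauty limit of a subsequence contains $L$. Equivalently, every leaf segment of $L$ is a limit of leaf segments of the $L_n$. In finite type this is the usual coarse Hausdorff convergence. Mapping classes act on laminations through the circle at infinity, by homeomorphisms for both topologies.

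The only structural result we need is that a finite area subsurface contains only finitely many pairwise disjoint compact minimal laminations \cite[Section I.4.2]{CEG}. So any lamination on $S$ has countably many compact minimal sublaminations.

\begin{rem}\label{finitetype}
In case (N), a minimal lamination filling a compact subsurface of full genus is an ending lamination. Indeed, finitely many first return arcs to any short transversal generate the homology of the subsurface \cite[proof of Lemma 5.1]{R2}, and a long leaf segment runs parallel to all of them.
\end{rem}

\section{Vertices missing a closed set form a quasiconvex subgraph}\label{toolsec}

An \textit{interval} of a vertex is a compact subarc or a closed subray.

\begin{thm}\label{tool}
There are universal constants $\delta$, $q$ and $C(2)\leq C(3)\leq\cdots$ such that:
\begin{enumerate}[(1)]
\item $\X$ is connected and $\delta$-hyperbolic, and $Q(K)$ is $q$-quasiconvex for every closed $K\subset S$;
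\item if a vertex $e$ is cut into intervals $\alpha_1,\ldots,\alpha_m$ and $d(x,Q(\alpha_i))\leq R$ for all $i$, then $d(x,e)\leq R+C(m)$.
\end{enumerate}
\end{thm}

The proof uses a loose notion of bicorn. Let $\B(a,b)$ be the set of vertices which can be cut into two intervals $\alpha,\beta$ with $\alpha\cap a=\emptyset$ and $\beta\cap b=\emptyset$. Note that $\B(a,b)=\B(b,a)$.

\begin{lem}\label{bicorns}
There is a universal constant $C\geq3$ such that the following hold for all vertices $a,b,c$.
\begin{enumerate}[(a)]
\item $\B(a,b)$ lies in the $C$-neighborhood of $\B(a,c)\cup\B(c,b)\cup\{c\}$.
\item If $d(a,b)\leq1$ then $\B(a,b)$ lies in the $C$-neighborhood of $a$.
\item If $e\in\B(a,b)$ and $O\supset e\cup b$ is open, there are vertices $e=e_0,\ldots,e_n=b$ contained in $O$ with $e_i\in\B(a,b)$ and $d(e_i,e_{i+1})\leq C$ for $i<n$.
\item If $d(a,b)>3$ then every open $O\supset a\cup b$ contains an element of $\B(a,b)$.
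\end{enumerate}
\end{lem}

\subsection{Case (N)}

\begin{lem}\label{width}
Let $e,e'$ be vertices. If they are transverse then $d(e,e')\leq\max\{1,|e\cap e'|\}$. In general, suppose that a path running once around $e'$ lifts to a path meeting at most $w$ lifts of $e$ in the infinite cyclic cover dual to $e$. Then $d(e,e')\leq9w+7$.
\end{lem}

\begin{proof}
If $|e\cap e'|\geq2$, an arc of $e'\setminus e$ forms two simple closed curves with the two arcs of $e$ between its endpoints. Their sum is homologous to $e$, so one is nonseparating. A suitable pushoff of it crosses $e$ at most once and $e'$ fewer than $|e\cap e'|$ times. The first claim follows by induction.

For the second, replace $e'$ by a smooth pushoff, at a cost of $1$. Extend the cover over $\overline S$. Choose a smooth function $u$ on it which increases by $1$ under the deck transformation, and whose integer level sets are the lifts of $e$. Let $\gamma(s)$, $0\leq s\leq1$, be the lifted path. Along $\gamma$ the function $u$ varies by less than $w+1$, and its total change is an integer $j$ with $|j|\leq w$. So $u(\gamma(s))-u(\gamma(0))-js$ defines a smooth function on $e'$, which extends to a smooth function $h$ on $\overline S$ with $|h|\leq2w+1$.

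The functions $u-th$ descend to essential maps $u_t:\overline S\to\R/\Z$. Every regular fiber of $u_t$ has a nonseparating component, so $u_t^{-1}(J)$ contains a vertex for every open arc $J$. Let $t$ run from $0$ to $1$ in $8w+4$ equal steps, and choose such vertices with $J$ alternately $(\frac18,\frac38)$ and $(\frac58,\frac78)$. Each step moves $u_t$ by at most $\frac14$, so consecutive vertices are disjoint. The first misses $e$. Since $u_1$ is linear of degree $j$ on $e'$, the last can be chosen to cross $e'$ at most $|j|$ times. Now apply the first claim.
\end{proof}

\begin{lem}\label{surgery}
Let $e$ be cut into intervals $\alpha_1,\ldots,\alpha_m$, and let $c$ be a vertex transverse to $e$ and missing the cut points. There is a vertex $e'$ with $d(e,e')\leq9m+25$ which is either $c$, or the union of an interval of $c$ and a subinterval of one $\alpha_i$.
\end{lem}

\begin{proof}
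Call an interval of $c$ \textit{good} if its endpoints lie in the same $\alpha_i$ and closing it up in $\alpha_i$ gives a nonzero class in $H_1(\overline S;\Z)$. An arc of $c$ containing no good interval lifts to a path meeting at most one lift of each $\alpha_i$, and hence at most $m$ lifts of $e$. If there is no good interval, take $e'=c$ and apply Lemma \ref{width}.

Otherwise let $\gamma$ be a minimal good interval, with endpoints in $\alpha_i$. Its interior misses $\alpha_i$, since otherwise one of the two resulting halves would be good. So $\gamma$ closes up in $\alpha_i$ to a vertex $e'$. The lift of the interior of $\gamma$ meets at most $m$ lifts of $e$, so Lemma \ref{width} applies with $w=m+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bicorns} in case (N)]
Let $e=\alpha\cup\beta\in\B(a,b)$. For (a), apply Lemma \ref{surgery} to a pushoff of $c$. For (b), apply it to a pushoff of $a$ which crosses $b$ at most once. The resulting $e'$ is adjacent to $a$ or to $b$. For (d), take a pushoff of $a$ and let $\beta$ be a short interval of it missing $b$.

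For (c), choose a vertex $c\subset O$ which misses $b\cup\beta$ and is transverse to $\alpha$, such as a pushoff of $b$. We induct on $N=|\alpha\cap c|$. If $N\leq1$ then $d(e,b)\leq2$. Otherwise cut $\alpha$ into two intervals, each containing fewer than $N$ points of $c$, and apply Lemma \ref{surgery} with $m=3$. If $e'=c$ we are done. If not, $e'=\alpha'\cup\gamma$ with $\gamma\subset c$ and $\alpha'$ in one of the two parts of $\alpha$. Then $e'\in\B(a,b)$ and $e'\subset O$. A close pushoff of $c$ misses $b\cup\gamma$ and crosses $\alpha'$ fewer than $N$ times, which completes the induction.
\end{proof}

\subsection{Case (A)}

If two vertices have nonempty connected intersection, their union is a tree. Some boundary component of a regular neighborhood of this tree is a vertex, so the two are at distance at most $2$.

We use the following \textit{tripod construction}. Given a vertex $e$, take a proper ray from a point of $e$ to an end in a set $E_i$ containing neither end of $e$. Let $\gamma$ be its part after its last intersection $y$ with $e$. Then $\gamma$ together with either half of $e$ at $y$ is a vertex within distance $2$ of $e$. The ray can be chosen to miss any given vertex other than $e$.

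\begin{proof}[Proof of Lemma \ref{bicorns} in case (A)]
Let $e=\alpha\cup\beta\in\B(a,b)$. In the tripod construction, one half of $e$ lies in $\alpha$ or in $\beta$. Choosing $\gamma$ to miss $c$ gives (a). For (b), choose $\gamma$ to miss $a$ and cross $b$ at most once. The new vertex then misses $a$ or meets $b$ at most once.

For (c), let $z$ be the end of $\alpha$. Let $c\subset O$ be a pushoff of $b$ missing $\beta$ and transverse to $\alpha$. If $c$ misses $\alpha$ then $d(e,b)\leq2$. Otherwise orient $c$ to start in a set $E_i$ not containing $z$. Let $y_1$ be the first point of $c$ on $\alpha$, and $y_{i+1}$ the first point of $c$ on the part of $\alpha$ strictly between $y_i$ and $z$. Let $e_i$ follow $c$ to $y_i$ and then $\alpha$ to $z$. Then $e_i\in\B(a,b)$ and $e_i\subset O$, and $e\cap e_1$ is connected. The line $e_{i+1}$ arises from $e_i$ by replacing a compact interval with an arc whose interior misses $e_i$. A small perturbation of $e_{i+1}$ therefore misses $e_i$ and meets $e_{i+1}$ at most once, so $d(e_i,e_{i+1})\leq3$.

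If the sequence $y_i$ stops, the last $e_i$ has connected intersection with $c$. If not, then $y_i\to z$. By Lemma \ref{point} some vertex misses $c$ and a neighborhood of $z$, and so misses $e_i$ for large $i$. In both cases $d(e_i,b)\leq3$ for some $i$.

For (d), any pushoffs $a',b'\subset O$ of $a,b$ intersect. Choose a ray $\alpha\subset a'$ meeting $b'$, and form a vertex from $\alpha$ and $b'$ as we formed $e_1$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Let $\mathcal L(a,b)$ be the $C$-neighborhood of $\B(a,b)\cup\{a,b\}$. It is connected by Lemma \ref{bicorns}(c) and (d), and Theorem \ref{bowditch} applies by (a) and (b). So $\X$ is hyperbolic and $\B(a,b)$ lies uniformly close to $[a,b]$. Let $a,b\in Q(K)$ with $d(a,b)>3$. Then (c) and (d), with $O=S\setminus K$, give a $C$-coarse path from $a$ to $b$ in $Q(K)$ which stays close to $[a,b]$. Every point of $[a,b]$ is then close to this path. This proves (1).

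For (2), choose $a_i\in Q(\alpha_i)$ within $R$ of $x$. If $a,b$ are within $R$ of $x$, then $\B(a,b)$ is within $R$ plus a universal constant of $x$. In case (N), apply Lemma \ref{surgery} to a pushoff of $x$. The resulting $e'$ is adjacent to $x$ or lies in some $\B(a_i,x)$, as required.

In case (A), number the intervals in order and induct on $m$. If $m=2$ then $e\in\B(a_1,a_2)$. If $m\geq3$, use the tripod construction with $\gamma$ missing $a_2$. If $y\in\alpha_1\cup\alpha_2$, then $\gamma$ and the initial half of $e$ form an element of $\B(a_1,a_2)$. Otherwise $\gamma$ and the final half form a vertex cut into at most $m-1$ intervals, each missing one of the $a_i$.
\end{proof}

We need (2) for paths which are not embedded. In case (N), a \textit{circuit} is a closed path which is nonzero in $H_1(\overline S;\Z/2)$. In case (A), it is a proper path $\R\to S$ whose ends lie in different $E_i$.

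\begin{cor}\label{circuit}
Suppose that a circuit is a concatenation of at most $m$ pieces, $m\geq2$, each a compact path or an embedded geodesic ray. If $Q(\sigma)$ comes within $R$ of both $x$ and $y$ for every piece $\sigma$, then $d(x,y)\leq2R+2C(m)$.
\end{cor}

\begin{proof}
The hypothesis survives small perturbations of the compact pieces. So we may assume that the circuit is an edge path in a finite embedded graph, with two infinite edges in case (A). Suppose that it visits a point twice. In case (A), delete the loop between the visits. In case (N), split the circuit there into two closed paths and keep one which is a circuit. The result has fewer edges, and still consists of at most $m$ pieces, each inside the image of an old piece. Eventually we reach a vertex. By Theorem \ref{tool}(2), it is within $R+C(m)$ of both $x$ and $y$.
\end{proof}

\section{The support of a boundary point is a lamination}\label{supportsec}

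\begin{defn}
Let $\xi\in\partial\X$. A closed set $K\subset S$ is \textit{free} for $\xi$ if $\xi\in\overline{Q(K)}$, and \textit{blocking} otherwise. The \textit{support} $L_\xi$ is the set of points which are not the center of any free disk.
\end{defn}

Closed subsets of free sets are free, so $L_\xi$ is closed. In this section we fix $\xi\in\partial\X_0$, a quasi-geodesic $c_0,c_1,\ldots$ in $\X_0$ converging to $\xi$, and the constant $R$ of Lemma \ref{hyp}(3). Say that a closed set or path $K$ is \textit{$(j,n)$-thin} if $Q(K)$ comes within $R$ of both $c_j$ and $c_n$. By Lemma \ref{point}, for given $j$ and $n$, every point and every end has a $(j,n)$-thin neighborhood.

In case (N), let $\hat S\to S$ be the finite cover defined by $\pi_1(S)\to H_1(\overline S;\Z/2)$. In case (A), let $\hat S=S$. If $D$ is a disk or an embedded geodesic segment, call a path with endpoints in $D$ \textit{admissible} if it lifts to $\hat S$ with both endpoints in the same lift of $D$.

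\begin{lem}\label{key}
Let $D$ be a blocking disk or embedded geodesic segment, and let $m\geq1$. There are $j<n$ and $s,t\in D$ such that:
\begin{enumerate}[(i)]
\item every free set $K$ with $Q(K\cup D)\neq\emptyset$ is $(j,n)$-thin;
\item no admissible path from $s$ to $t$ is a concatenation of at most $m$ paths which are $(j,n)$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be the index $k$ given by Lemma \ref{hyp}(3) for $P=Q(D)$. Then (i) holds for every $n>j$. Since $D$ is blocking, we may choose $n$ such that $c_n$ meets $D$ and $d(c_j,c_n)>2R+2C(m+2)$.

In case (N), the finitely many arcs of $c_n\setminus D$, closed up in $D$, sum to $c_n$ in homology. Let $\gamma$ be the closure of one which closes up to a circuit. In case (A), let $\gamma$ consist of the two rays of $c_n$ up to its first visit to $D$ and from its last. In both cases let $s,t\in D$ be the endpoints of $\gamma$.

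A regular neighborhood of $\gamma\cup D$ is an annulus or a strip bounded by vertices, so $Q(\gamma)$ meets $Q(D)$. It also contains a pushoff of $c_n$. Hence $\gamma$ is $(j,n)$-thin by Lemma \ref{hyp}(3). Any admissible path from $s$ to $t$ forms a circuit with $\gamma$, so (ii) follows from Corollary \ref{circuit}.
\end{proof}

\begin{lem}\label{local}
Every disk or embedded geodesic segment disjoint from $L_\xi$ is free. Moreover, $L_\xi\neq\emptyset$.
\end{lem}

\begin{proof}
Such a set $D$ is covered by the interiors of finitely many free disks. So there is $m$ such that every geodesic segment in $D$ can be cut into $m$ free segments. Since $Q(D)\neq\emptyset$, Lemma \ref{key} shows that $D$ cannot be blocking.

Suppose that $L_\xi=\emptyset$. Then every compact interval of $c_0$ is free, and all of them miss a fixed pushoff of $c_0$. By Lemma \ref{hyp}(3) there is $j$ such that they are all $(j,n)$-thin for every $n>j$. For each $n$ we can now cut $c_0$ into three $(j,n)$-thin intervals; in case (A) we take the outer two in thin neighborhoods of its ends. Corollary \ref{circuit} then bounds $d(c_j,c_n)$ independently of $n$, which is absurd.
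\end{proof}

\begin{prop}\label{support}
The support $L_\xi$ is a geodesic lamination, and its leaf segments are free.
\end{prop}

\begin{proof}
Let $n$ range over a subsequence for which $c_n$ has a Chabauty limit $M$. A disk missing $M$ is free, so $L_\xi\subset M$. Let $\lambda$ be a leaf segment of $M$ and $D$ a disk centered on $\lambda$. We claim that $\lambda$ has a compact neighborhood $N$ with
\begin{equation}\label{slide}
d(c_n,Q(N))\leq d(c_n,Q(D))\quad\text{for all large }n.
\end{equation}

To prove this we slide $N$ into $D$ along the strands of $c_n$. Use Fermi coordinates $(x,y)$ in a thin rectangle about a slightly longer segment, with $D$ centered at the origin. One strand of $c_n$ converges to the $x$-axis and the others do not cross it. So all strands in the rectangle have slope at most $A|y|+\epsilon_n$, where $A$ is fixed and $0<\epsilon_n\to0$. A partition of unity gives a smooth vector field $\partial_x+\varphi_n\partial_y$ tangent to $c_n$ with $|\varphi_n|\leq A|y|+2\epsilon_n$. Multiply it by $-x$ and by a fixed cutoff equal to $1$ near $\lambda$, and let $f_n$ be the time $T$ map of the flow. Near $\lambda$, the coordinate $x$ decays like $e^{-t}$ and $|dy/dx|\leq A|y|+2\epsilon_n$. By Gr\"onwall's inequality, if $T$ is large and $N$ is small then $f_n(N)\subset D$ for all large $n$. The diffeomorphism $f_n^{-1}$ induces an automorphism of $\X$ which fixes $c_n$ and maps $Q(D)$ into $Q(N)$. This proves \eqref{slide}.

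Suppose that $\lambda$ contains a point outside $L_\xi$. Then we may take $D$ to be free. The right side of \eqref{slide} is bounded by Lemma \ref{hyp}(3), so $N$ is free and $\lambda$ misses $L_\xi$. Thus $L_\xi$ is a closed union of leaves of $M$.

For arbitrary $\lambda$ and $j$, Lemma \ref{point} lets us take $D$ so small that $d(c_j,Q(D))\leq1$. For large $n$, \eqref{slide} gives $w\in Q(\lambda)$ with $d(c_n,w)\leq d(c_n,c_j)+1$. Hence
\[(w\cdot c_n)_{c_0}\geq d(c_0,c_n)-d(c_n,w)\geq d(c_0,c_j)-C,\]
where $C$ depends only on the quasi-geodesic. Since $j$ is arbitrary, $\xi\in\overline{Q(\lambda)}$.
\end{proof}

\section{The map from $\EL(\G)$ to $\partial\G$}\label{mapsec}

Throughout this section $L$ is an ending lamination.

\begin{lem}\label{recurrence}
The lamination $L$ has no closed leaf, and each leaf segment is a limit of segments of simple closed geodesics.
\end{lem}

\begin{proof}
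By the second part of Lemma \ref{homology}, every disk centered on $L$ is visited at least three times by some leaf segment. If $b$ were a closed leaf, every other leaf entering a thin collar of $b$ would spiral monotonically onto $b$. Center a small disk in the collar on such a leaf, or on $b$ if there is none. No leaf segment visits it more than twice, a contradiction.

Let $\tau$ be a short segment perpendicular to $L$ at $x$. Some leaf crosses $\tau$ three times, and so twice in the same direction. Cut the leaf segment between these two crossings along $\tau$. We get disjoint arcs with equally many endpoints on the two sides of $\tau$. Joining these endpoints in order gives disjoint simple closed curves. Each consists of geodesic segments of length bounded below, and the jumps in position and direction between them tend to $0$ with the length of $\tau$. Its geodesic representative is therefore simple and passes close to $x$, in nearly the direction of the leaf.
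\end{proof}

A \textit{box} is an embedded rectangle swept out by short perpendiculars centered on a leaf segment. Its \textit{short sides} are the first and last perpendiculars. A set \textit{traverses} a box if it contains an arc in the box joining the short sides.

\begin{lem}\label{nesting}
For every box $B$ there is a box $B'$ with the following property. Every embedded arc $\mu$ traversing $B'$ contains two disjoint subarcs traversing $B$, and every vertex disjoint from $\mu$ traverses $B$.
\end{lem}

\begin{proof}
Let $D$ be a disk at the center of $B$, so small that leaves through $D$ run from one short side to the other without touching the long sides. Choose a leaf segment $\lambda$ with $Q(D\cup\lambda)=\emptyset$. Extend it so that its visits to $D$ belong to complete passages $\lambda_0,\ldots,\lambda_k$ through $B$, all in the interior of $\lambda$. Here $k\geq2$. Let $\ell_i$ be a loop following $\lambda$ from $\lambda_{i-1}$ to $\lambda_i$ and closing up in $B$. By Lemma \ref{homology}, every vertex has odd intersection number with some $\ell_i$.

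Let $B'$ be a very thin box about $\lambda$. An arc $\mu$ in $B'$ joining its short sides contains disjoint subarcs $\mu_0,\ldots,\mu_k$ traversing $B$, with $\mu_i$ in the component of $B\cap B'$ containing $\lambda_i$.

Suppose that a vertex $c$ does not traverse $B$. Then no component of $c\cap B$ joins the short sides, so some arc $\sigma\subset B\setminus c$ joins the long sides. It meets every $\mu_i$. Follow $\mu$ from a point of $\mu_{i-1}\cap\sigma$ to a point of $\mu_i\cap\sigma$ and close up along $\sigma$. This loop is homotopic to $\ell_i$, since $B$ and $B'$ are simply connected. So $c$ meets $\mu\cup\sigma$, and therefore meets $\mu$.
\end{proof}

\begin{cor}\label{far}
For every disk $D$ centered on $L$ and every $k$, there is a leaf segment $\lambda$ such that $d(Q(\lambda'),Q(D))>k$ for all geodesic segments $\lambda'$ sufficiently close to $\lambda$.
\end{cor}

\begin{proof}
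Choose a box $B_0\subset D$ and set $B_{i+1}=B_i'$. Let $T_i$ be the set of vertices traversing $B_i$, so that $T_{i+1}\subset T_i$. A vertex of $T_{i+2}$ contains two disjoint arcs traversing $B_{i+1}$. Any neighbor of it misses one of them, and so lies in $T_i$. Let $\lambda$ extend the core of $B_{2k+1}$ slightly at both ends. For $\lambda'$ close to $\lambda$ we have $Q(\lambda')\subset T_{2k}$. The $k$-neighborhood of $Q(\lambda')$ thus lies in $T_0$, which is disjoint from $Q(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Fix a vertex $o$. The letter $C$ denotes universal constants.

\smallskip\noindent\textbf{Step 1: Definition of $F$.}
By Corollary \ref{far} there are leaf segments $\lambda_k$ with $d(o,Q(\lambda'))\geq k$ for all $\lambda'$ close to $\lambda_k$. A finite union of leaf segments is a disjoint union of arcs, so the sets $Q(\lambda_k)$ pairwise intersect. Choose $x_k\in Q(\lambda_k)$. Lemma \ref{hyp}(1) gives $(x_k\cdot x_l)_o\geq\min\{k,l\}-C$. So $x_k$ converges to a point $F(L)\in\partial\X$, and the same estimate shows that $F(L)$ is independent of the choices.

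If $\lambda'$ is close enough to $\lambda_k$, then it also misses $x_k$. Therefore
\begin{equation}\label{product}
(y\cdot x_k)_o\geq k-C\quad\text{for all }y\in\overline{Q(\lambda')}.
\end{equation}
By Lemma \ref{recurrence} we may take $\lambda'$ in a simple closed geodesic $b$. By Lemma \ref{homology} some geodesic vertex equals or misses $b$, and so lies within $1$ of $Q(\lambda')$. Hence $F(L)\in\partial\X_0=\partial\G$.

\smallskip\noindent\textbf{Step 2: The support of $F(L)$ is $L$.}
If $K$ is a leaf segment or a disk disjoint from $L$, we may choose $x_k\in Q(K\cup\lambda_k)$. So $K$ is free. Corollary \ref{far} and Lemma \ref{hyp}(2) now show that every disk centered on $L$ is blocking. Thus $L_{F(L)}=L$, and $F$ is injective.

\smallskip\noindent\textbf{Step 3: Convergence of vertices.}
If geodesic vertices $c_n$ converge coarsely to $L$, then for each $k$ they eventually contain segments $\lambda'$ close to $\lambda_k$. Applying \eqref{product} to pushoffs of the $c_n$ gives $c_n\to F(L)$. Conversely, if $c_n\to F(L)$, then every blocking disk meets all but finitely many $c_n$. So $c_n$ converges coarsely to $L$.

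\smallskip\noindent\textbf{Step 4: $F$ is an embedding.}
Both spaces are first countable. If $L_n\to L$, then $L_n$ eventually has a leaf segment $\lambda'$ close to $\lambda_k$. It is free for $F(L_n)$, so \eqref{product} gives $F(L_n)\to F(L)$. Conversely, let $F(L_n)\to F(L)$ and let $D$ be centered on $L$. Since $F(L)\notin\overline{Q(D)}$, the disk $D$ is blocking for $F(L_n)$ when $n$ is large. By Lemma \ref{local} it then meets $L_n$. So $L_n\to L$.

\smallskip\noindent\textbf{Step 5: Equivariance.}
Let $l$ be a leaf of a lamination lifted to $\HH^2$. The sets of leaves meeting small disks about a point of $l$ form a neighborhood basis of $l$ among the leaves. By Lemma \ref{homology}, Definition \ref{ending} is therefore equivalent to the following condition. Every neighborhood of every leaf contains leaves $l',g_1l',\ldots,g_kl'$, with $g_i\in\pi_1(S)$, such that each vertex has odd intersection number with some $g_i$. This condition is invariant under $\MCG(S)$. Equivariance of $F$ now follows from Step 3.
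\end{proof}

\section{Surjectivity}\label{surjsec}

We now assume that $S$ has countably many ends. If the support of a boundary point were not an ending lamination, all of its leaf segments would be thin. The Baire category theorem provides a disk in which a dense set of leaves approach a single point or end. Any two points of this disk are then joined by boundedly many thin paths, contrary to Lemma \ref{key}.

\begin{proof}[Proof of Theorem \ref{main} in cases (N) and (A)]
Let $\xi\in\partial\G$ and $L=L_\xi$. By Lemma \ref{local} and Proposition \ref{support}, $L$ is a nonempty lamination with free leaf segments. It suffices to show that $L$ is an ending lamination. For then $\xi\in\overline{Q(\lambda_k)}$ for all $k$, and \eqref{product} gives $\xi=F(L)$.

Suppose instead that there is a disk $D_0$ centered on $L$ with $Q(D_0\cup\lambda)\neq\emptyset$ for every leaf segment $\lambda$. Let $\hat L$ be the preimage of $L$ in $\hat S$, and $\hat D_0$ a lift of $D_0$. Let $Z$ consist of the ends of $\hat S$, together with one point from each compact minimal sublamination of $\hat L$. The cover is finite, so $Z$ is countable. The closure of a leaf in $\hat S\cup E(\hat S)$ either contains an end or is a compact lamination. In both cases it meets $Z$.

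For $z\in Z$, let $A_z$ be the union of the leaves whose closures contain $z$. These countably many sets cover the nonempty locally compact space $\hat L\cap\operatorname{int}\hat D_0$. By the Baire category theorem, there are $z\in Z$ and a disk $\hat D\subset\hat D_0$ centered on $\hat L$ such that $\hat D\cap\hat L$ lies in the closure of $A_z$.

The projection $D$ of $\hat D$ is blocking. Apply Lemma \ref{key} to it with $m=9$, obtaining $j,n,s,t$. We abbreviate $(j,n)$-thin to thin. By Lemma \ref{key}(i), every leaf segment of $L$ is thin, because $D\subset D_0$. Every geodesic segment in $D\setminus L$ is free by Lemma \ref{local}, so it is also thin. Choose a path connected neighborhood $N\subset\hat S$ of $z$ which projects into a thin set.

Let $\hat s\in\hat D$ be the lift of $s$. Move from $\hat s$ towards the center of $\hat D$ until first reaching $\hat L$, at a point $y$. Let $U$ be a disk about $y$ with thin projection. We join $\hat s$ to $N$ by three paths:
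\begin{itemize}
\item the radial segment from $\hat s$ into $U$, stopping short of $y$ (omitted if $\hat s=y$);
\item a path in $U$ to a point of $A_z$;
\item an embedded path along the leaf through that point, ending in $N$.
\end{itemize}
The third path projects to a leaf segment, unless the leaf is closed. In that case the leaf covers its image at most twice, so the projection is a concatenation of at most two leaf segments. In all we have used at most four thin paths.

Do the same for the lift of $t$ in $\hat D$, and connect the two results inside $N$. The projection is an admissible path from $s$ to $t$ made of at most nine thin paths. This contradicts Lemma \ref{key}(ii).
\end{proof}

\section{The loop graph}\label{loopsec}

We turn to case (L). Use the upper half plane, with $\infty$ a lift of $p$ and $T(z)=z+1$ generating its stabilizer. The geodesics issuing from $p$ are the images of vertical lines, and form a circle $\R/\Z$. The simple ones, including geodesic loops, are called \textit{rays}. A ray is \textit{high-filling} if no finite chain of consecutively disjoint rays joins it to a loop.

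\begin{thm}[{Bavard--Walker \cite[Theorem 5.7.1 and Section 6]{BW}; see also Chen's appendix to \cite{ABV}}]\label{bw}
Being equal or disjoint is an equivalence relation on high-filling rays. The space of equivalence classes, called \emph{cliques}, with the quotient of the topology from $\R/\Z$, is equivariantly homeomorphic to $\partial\G$.
\end{thm}

Let $H\subset S$ be the image of $\{\operatorname{Im}z>1\}$. A simple geodesic meeting the closure of $H$ is vertical there. For a ray $\gamma$, let $\omega(\gamma)$ be its forward limit set in $S$. It is a possibly empty lamination which misses $H$ and $\gamma$. Such limit sets were studied in \cite{R3,CR}. We show that $\omega$ identifies cliques with ending laminations.

Say that a lamination $L$ \textit{surrounds} $p$ if it misses $H$ and crosses every geodesic loop. Let $\CC(L)$ be the set of geodesics from $p$ which miss $L$.

\begin{lem}\label{crown}
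Let $L$ surround $p$, and let $P\subset\HH^2$ be the complementary region of its preimage which contains $\{\operatorname{Im}z>1\}$.
\begin{enumerate}[(a)]
\item $\CC(L)$ is a nonempty set of disjoint rays, and every boundary leaf of $P$ is asymptotic to a lift of one of them.
\item If $\gamma\in\CC(L)$ then $\omega(\gamma)\subset L$.
\item If $\gamma\in\CC(L)$ crosses a geodesic segment $\tau\subset S\setminus H$ of length less than $1$ twice, then $L$ meets $\tau$ between the crossings.
\end{enumerate}
\end{lem}

\begin{proof}
The region $P$ is convex and its image in $S$ contains no geodesic loop. So the image is the punctured disk $P/\langle T\rangle$. The elements of $\CC(L)$ are the images of the vertical lines in $P$. They are thus simple, disjoint, and closed in this punctured disk, which gives (b). The vertical lines through the endpoints of a boundary leaf lie in $P$, which gives (a). If (c) failed, a subsegment of $\tau$ would lift to $P$ and join two $\langle T\rangle$-translates of a vertical line at height at most $1$. It would then have length at least $1$.
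\end{proof}

A set $D\cup\lambda$ meets every representative of every loop if and only if it contains a closed curve homotopic to a horocycle about $p$. Indeed, if it meets every loop then its complementary region at $p$ is a punctured disk. Conversely, such a curve lifts to a $T$-periodic path separating $\infty$ from $\R$. So it meets every loop, and also every geodesic from $p$.

\begin{lem}
If $L$ is an ending lamination, then $\CC(L)$ is a clique and $\omega(\gamma)=L$ for all $\gamma\in\CC(L)$.
\end{lem}

\begin{proof}
A small disk $D\subset H$ is visited at most twice by any leaf, and twice only by a loop. In either case $D\cup\lambda$ misses a representative of some loop. So $L$ misses $H$. By the observation above, each $\gamma\in\CC(L)$ meets every disk centered on $L$, so $L\subset\omega(\gamma)$. In particular $\CC(L)$ contains no loop. Thus $L$ surrounds $p$, and $\omega(\gamma)=L$ by Lemma \ref{crown}(b). A ray disjoint from $\gamma$ cannot cross $\omega(\gamma)$, so it lies in $\CC(L)$. With Lemma \ref{crown}(a), this shows that $\CC(L)$ is a clique.
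\end{proof}

\begin{lem}
If $\gamma$ is high-filling, then $L=\omega(\gamma)$ is an ending lamination.
\end{lem}

\begin{proof}
Suppose that a geodesic loop $a$ misses $L$. Then $\gamma$ crosses $a$ finitely many times, and at least once. Follow $a$ from $p$ to its first point on $\gamma$, and return along $\gamma$. This is an essential loop which can be pushed off $\gamma$, a contradiction. So $L$ surrounds $p$.

By Lemma \ref{crown}, every $\gamma'\in\CC(L)$ is in the clique of $\gamma$ and has $\omega(\gamma')\subset L$. Since $\gamma$ misses $\omega(\gamma')$, we may exchange the two rays and obtain $\omega(\gamma')=L$. Hence the boundary leaves of $P$ project to dense leaves of $L$.

Let $D$ be centered on $L$, and let $\tau\subset\operatorname{int}D$ be a short transversal through the center. Each $\gamma'\in\CC(L)$ crosses $\tau$ infinitely often. By Lemma \ref{crown}(c), some crossing has points of $L\cap\tau$ on both sides. So every vertical line in $P$ is crossed by a chord of $P$ which lies in a lift of $\tau$ and joins two boundary leaves.

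Call the union of such a chord and its two leaves a \textit{bridge}. The open intervals of $\R$ lying below bridges cover $\R$, since a bridge over an endpoint of a boundary leaf covers the whole interval below that leaf. Choose finitely many whose $\langle T\rangle$-translates cover $\R$, and keep the maximal intervals among these translates. If two of them overlap, the corresponding bridges share a leaf or cross. So the bridges contain a $T$-periodic path.

The projection of this path is homotopic to a horocycle, and consists of finitely many leaf segments and subsegments of $\tau$. A dense leaf is not closed, as $L\cap\tau$ is infinite. A long segment $\lambda$ of it runs close to each of these leaf segments. Then $D\cup\lambda$ also contains a curve homotopic to a horocycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (L)]
By the last two lemmas, $\omega$ induces an equivariant bijection from the set of cliques to $\EL(\G)$, with inverse $\CC$.

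Let $\gamma_n\to\gamma$ be high-filling rays, and let $\tau$ be a short transversal to $\omega(\gamma)$. For large $n$ the ray $\gamma_n$ crosses $\tau$ twice, so $\omega(\gamma_n)$ meets $\tau$ by Lemma \ref{crown}(c). Thus $\omega$ is continuous. Conversely, let $L_n\to L$ in $\EL(\G)$ and $\gamma_n\in\CC(L_n)$. No accumulation point of $\gamma_n$ in the circle $\R/\Z$ can cross $L$, so all of them lie in $\CC(L)$. Thus $\CC(L_n)\to\CC(L)$. Theorem \ref{bw} completes the proof.
\end{proof}

\section{Uncountably many ends}\label{negsec}

In this section $S$ has finite genus $g\geq1$ and uncountably many ends. The example to keep in mind is a torus minus a product of two Cantor sets. A curve of any slope can be drawn so that it crosses the gaps horizontally and vertically. The slope is then hidden inside the ends, where a limit lamination cannot detect it. We write $Y^*$ for the geodesic representative of a curve or subsurface $Y$.

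\subsection{A model for the surface}

Place $2g-1$ unit squares in a row. Glue the two ends of the row together, and glue the top of the $i$-th square to the bottom of the $(2g-i)$-th. This gives a closed translation surface $\Sigma$ of genus $g$, which covers the square torus with branching over at most one point. A power of the Anosov map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ lifts to an affine map $\phi$ of $\Sigma$. Let $\Gamma_k$ be the subdivision of $\Sigma$ into squares of side $2^{-k}$.

Let $\mathcal K\subset(0,1)$ be a middle thirds Cantor set, and $\kappa:[0,1]\to[0,1]$ its Cantor function. Define $\pi:\Sigma\to\Sigma$ to be $\kappa\times\kappa$ on each unit square. Replacing $\kappa$ by $(1-t)\kappa+t\cdot\mathrm{id}$ gives homeomorphisms $\pi_t$, isotopic to the identity, which converge uniformly to $\pi$ as $t\to0$. Let $E_0$ be the union of the copies of $\mathcal K\times\mathcal K$.

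Each face of $\Gamma_k$ is the image of one square from the $k$-th stage of the construction of $E_0$. Call these the \textit{level $k$ squares}. For a vertex $v$ of $\Gamma_k$, the set $\Delta_v=\pi^{-1}(v)$ is a closed polygon. It touches the adjacent level $k$ squares at their corners, which lie in $E_0$.

Identify $E_0$ with a Cantor subset of the uncountable compact metric space $E(S)$. Partition $E(S)\setminus E_0$ into compact open sets $Z_1,Z_2,\ldots$, possibly empty, with diameters tending to $0$. For each nonempty $Z_j$, choose a nearest point of $E_0$ and the level $j$ square containing it. Embed $Z_j$ in the interior of $\Delta_v$, where $v$ is the center of the corresponding face of $\Gamma_j$. This polygon lies in that level $j$ square, so we obtain an embedding of $E(S)$ in $\Sigma$. By the classification of surfaces \cite{Ri}, we may identify $S$ with $\Sigma\setminus E(S)$.

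For $k\geq2$, enlarge the level $k$ squares very slightly, and let $V_k\subset S$ be the complement of their interiors. Every compact subset of $S$ lies in $V_k$ for large $k$. The same holds for $V_k^*$, since the metric is of the first kind. Removing from $V_k$ the polygons $\Delta_v$, for $v$ a vertex of $\Gamma_k$, leaves one rectangle $R_e$ for each edge $e=vw$ of $\Gamma_k$. This rectangle contains no ends. It has two opposite sides in $\partial V_k$, and the other two in $\Delta_v$ and $\Delta_w$.

\subsection{The quasi-geodesic}

\begin{lem}\label{curves}
There are curves $c_n\subset S$, $n\in\Z$, forming a quasi-geodesic in $\NS(S)$, such that:
\begin{enumerate}[(a)]
\item $c_n$ misses $\Delta_v$ for every vertex $v$ of $\Gamma_{|n|}$;
\item for each edge $e=vw$ of each $\Gamma_k$, $k\geq 2$, and all large $|n|$, the curve $c_n$ has nonzero algebraic intersection number with an arc in $R_e$ from $\Delta_v$ to $\Delta_w$.
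\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b$ be distinct horizontal closed curves of $\Sigma$ at irrational heights. They are nonseparating. The curves $a_n=\phi^n(a)$ and $b_n=\phi^n(b)$ miss the vertices of every $\Gamma_k$. For large $|n|$ the straight segment $\phi^{-n}(e)$ has large vertical extent. So it crosses $a$, always in the same direction, and $a_n$ has nonzero algebraic intersection number with $e$.

Let $c_n$ be a small perturbation of $\pi_t^{-1}(a_n)$ off the ends. Take $t$ and the perturbation so small that $\pi\circ c_n$ is homotopic to $a_n$ in the complement of $b_n$ and of the vertices of $\Gamma_{|n|}$. This gives (a). It also gives (b), as we see by applying a homeomorphism $\pi_s$ very close to $\pi$.

For small $s$, the curves $\pi_s^{-1}(b_n)$ and $\pi_s^{-1}(b_{n+1})$ miss $c_n$ and $c_{n+1}$ respectively, and cross each other $|b\cap\phi(b)|$ times. Moving them off the ends and using Lemma \ref{width}, we see that $d(c_n,c_{n+1})$ is bounded. On the other hand, filling in the ends is a $1$-Lipschitz map to the curve graph of $\Sigma$ which takes $c_n$ to $a_n$. There $\phi$ acts loxodromically \cite{MM}. So $(c_n)$ is a quasi-geodesic.
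\end{proof}

\begin{lem}\label{close}
For every compact $K\subset S$ and $\epsilon>0$ there are $k$ and $n_0$ with the following property. Let $Y\subset S$ be a nonseparating curve, or a compact subsurface of genus $g$ with one boundary component. If $Y$ misses $\Delta_v$ for all vertices $v$ of $\Gamma_k$, then $Y^*\cap K$ lies in the $\epsilon$-neighborhood of $c_n^*$ for all $|n|\geq n_0$.
\end{lem}

\begin{proof}
Let $k\geq2$, and read $\partial Y=Y$ if $Y$ is a curve. An innermost bigon between $\partial Y$ and $\partial V_k$ misses each $\Delta_v$ with $v$ in $\Gamma_k$. For otherwise it would contain one of the pieces into which $\partial V_k$ cuts $\Delta_v$. But the corner pieces contain ends, and the central piece touches several components of $\partial V_k$.

So we can put $\partial Y$ in minimal position with $\partial V_k$ by an isotopy missing these polygons. Then $Y\cap V_k$ consists of arcs or strips running across rectangles $R_e$. The same applies to $c_n$. By Lemma \ref{curves}(b), it runs across every $R_e$ once $|n|$ is large.

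Minimal position is unique up to isotopy, so the geodesic representatives have the same configuration. Lift a point $x\in Y^*\cap V_k^*$ to a component of the preimage of $V_k^*$ in $\HH^2$. It lies on a geodesic segment between two boundary lines $\beta,\beta'$ of this component, and some lift of $c_n^*$ crosses both $\beta$ and $\beta'$. If $x\in K$ and $k$ is large, then $\beta$ and $\beta'$ are far from $x$. They are seen from $x$ in narrow cones about two opposite directions. So any geodesic crossing both passes within $\epsilon$ of $x$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Apply Lemma \ref{close} with $Y=c_m$. It shows that any two Chabauty limits of subsequences of $c_n^*$, with $|n|\to\infty$, contain each other. So $c_n^*$ converges to a lamination $M$ as $|n|\to\infty$. This proves (1). Let $\xi_+\neq\xi_-$ be the endpoints of the quasi-geodesic.

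For (2), suppose that $\Phi$ is an equivariant homeomorphism from $\partial\NS(S)$ onto a set of laminations. Fix a compact subsurface $W$ of genus $g$ with one boundary component, a nonseparating curve $c\subset W$, and distinct minimal laminations $\Lambda_1,\Lambda_2$ filling $W$. Using Remark \ref{finitetype} and Theorem \ref{embedding}, set $\eta_i=F(\Lambda_i)$ and $N_i=\Phi(\eta_i)$.

The Dehn twist $T_b$ about a simple closed geodesic $b$ fixes every lamination which does not cross $b$. If $N$ does cross $b$, then $T_b^kN$ converges coarsely to $b$, so $N$ is not fixed. Since $\Phi\circ F$ is injective and equivariant, $N_i$ and $\Lambda_i$ have the same stabilizer. They therefore cross the same simple closed geodesics. In particular $N_i$ crosses $c^*$, but crosses neither $\partial W^*$ nor any simple closed geodesic outside $W^*$. Every complete geodesic outside $W^*$ crosses such a curve, because the complement is exhausted by finite area subsurfaces filled by curves. Hence $N_i\subset W^*$.

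By Lemma \ref{curves}(a), $c_n$ lies in a subsurface $W_n$ homeomorphic to $W$ which misses $\Delta_v$ for all vertices $v$ of $\Gamma_{|n|}$. Choose a mapping class $f_n$ taking $(W,c)$ to $(W_n,c_n)$. After composing $f_n$ with a high power of $T_{c_n}$, we may assume that $c_n^*$ lies in the $\frac1{1+|n|}$-neighborhood of both $f_nN_1$ and $f_nN_2$. As $|n|\to\infty$, every Chabauty limit of the $f_nN_i$ then contains $M$. It is also contained in $M$, by Lemma \ref{close}, since $f_nN_i\subset W_n^*$. So $f_nN_i\to M$ for $i=1,2$.

The Gromov product $(f_n\eta_1\cdot f_n\eta_2)_{c_n}=(\eta_1\cdot\eta_2)_c$ is finite and independent of $n$. By hyperbolicity we can choose $\zeta_n\in\{f_n\eta_1,f_n\eta_2\}$ with $(\zeta_n\cdot c_0)_{c_n}$ bounded. Then $(\zeta_n\cdot c_n)_{c_0}\to\infty$, so $\zeta_n\to\xi_\pm$ as $n\to\pm\infty$.

By continuity, $\Phi(\zeta_n)\to\Phi(\xi_+)$ as $n\to+\infty$. In either of the two topologies, the set of limits of a Chabauty convergent sequence depends only on its Chabauty limit. Here that limit is $M$ in both directions. So $\Phi(\zeta_n)\to\Phi(\xi_+)$ as $n\to-\infty$ as well. Continuity of $\Phi^{-1}$ gives $\xi_-=\xi_+$, a contradiction.
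\end{proof}

\end{document}
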